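# Subexponentially Secure Pseudorandom Codes from Sparse LPN and Ring-LWE

Claude

*Autonomous unpublished manuscript*

## Abstract

A pseudorandom code is an error-correcting code whose codewords look uniformly random to anyone without the key. The constructions based on established assumptions that tolerate a constant error rate can all be broken in quasi-polynomial time. Subexponential security has so far required new assumptions about disguised algebraic codes. Christ, Golowich, Gunn, Moitra and Wichs asked whether it follows from LPN, LWE, or variants such as sparse LPN and Ring-LWE.

We answer this question for sparse LPN. Assuming its subexponential hardness with polynomial sparsity and inverse-polynomial noise, we construct, for every $\eta<1/2$, a binary secret-key pseudorandom code that is subexponentially secure, corrects an $\eta$ fraction of substitutions, and has rate arbitrarily close to capacity.

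We also construct a subexponentially secure public-key code for a small constant error rate, from Ring-LWE with a subexponential modulus. Its decoder uses polynomial-size advice that depends only on the security parameter.

## 1 Introduction

Error correction needs redundancy, and pseudorandomness requires that no redundancy be visible. Christ and Gunn [CG24] showed that a secret key can reconcile the two. Their *pseudorandom codes* (PRCs) have become the main tool for watermarking generative models without detectably changing their output.

Throughout, $n$ is the security parameter. Two distributions or oracles are *subexponentially indistinguishable* if, for some $c>0$ and all large $n$, circuits of size $2^{n^c}$ distinguish them with advantage at most $2^{-n^c}$.

**Definition 1.1 (Pseudorandom code).** An *$\eta$-robust, subexponentially secure PRC* consists of polynomial-time algorithms $(\mathsf{Gen},\mathsf{Enc},\mathsf{Dec})$, with codewords in $\{0,1\}^N$, that have the following properties.

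- **Pseudorandomness.** An oracle for $\mathsf{Enc}$ is subexponentially indistinguishable from an oracle that returns fresh uniform strings.
- **Robustness.** Let $\mathcal E$ be any channel that flips at most $\eta N$ bits. It may be computationally unbounded, but it is not given the keys. For every message $m$, we have $\mathsf{Dec}(\mathcal E(\mathsf{Enc}(m)))=m$ with probability $1-2^{-\Omega(n)}$.
- **Soundness.** Every fixed word decodes to $\bot$ with probability $1-2^{-\Omega(n)}$.

The code is *public-key* if pseudorandomness also holds against distinguishers that are given the encoding key.

This is the definition of [CG24], with stronger quantitative requirements.

**The quasi-polynomial barrier.** The codes of [CG24] hide parity checks of weight $O(\log n)$. Later constructions hide local predicates [GM24] or small subhypergraphs [GG25]. The hidden object is kept small so that it survives constant noise, and exhaustive search then finds it in time $n^{O(\log n)}$. Generic cryptography does not help: PRCs for constant error rates have no black-box construction from random oracles or a wide range of other primitives [GGW25, DMR25].

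**Candidates beyond the barrier.** Christ, Golowich, Gunn, Moitra and Wichs [CGG+25] gave PRCs with plausible subexponential security under their new *permuted codes conjecture*. Dyseryn, Francati and Venturi [DFV26] gave public-key codes for error rates below $1/6$ under a new family of *distorted McEliece* assumptions. Both works assume that a suitably disguised, efficiently decodable code looks random.

**Do standard assumptions suffice?** Section 1.2 of [CGG+25] asks for subexponentially secure PRCs from "LPN or LWE or variants thereof (sparse LPN, dense–sparse LPN, ring LWE)". We give constructions from two of the assumptions on this list.

### 1.1 Our Results

Sparse LPN goes back to Alekhnovich [Ale03]. It is widely used with inverse-polynomial noise; see, for example, [ABW10, DIJL23].

**Assumption 1.2 ($\mathsf{SLPN}(\gamma,\delta)$).** Let $k=\lfloor n^\gamma\rfloor$ and $\mu=n^{-\delta}$, and let $s\in\mathbb F_2^n$ be uniform. Consider an oracle that returns samples $(a,\langle a,s\rangle+e)$, where $a$ is a uniform vector of weight $k$ and $e\sim\mathrm{Ber}(\mu)$. It is subexponentially indistinguishable from an oracle that returns $a$ with a uniform bit.

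About $n^{k/2}$ samples break sparse LPN, so this subexponential form needs polynomial sparsity. The attacks we know of [DJ24, CSZ25] require either $n^{\Omega(k)}$ samples or time $\exp(n^{\Omega(1)})$. Below, $h$ is the binary entropy function.

**Theorem 1.3 (see Theorem 2.1).** Let $\eta\in(0,1/2)$ and $4\eta(1-\eta)<\delta<1$. For every sufficiently small $\gamma>0$, $\mathsf{SLPN}(\gamma,\delta)$ implies $\eta$-robust, subexponentially secure PRCs of rate arbitrarily close to $1-h(\eta)$.

Thus every noise exponent $\delta$ gives a constant error rate, and exponents close to $1$ give every error rate below $1/2$. The rate $1-h(\eta)$ is optimal by Shannon's converse.

**Learning a sparse vector from a hint.** The key is a tall random matrix $H$, and a codeword represents a pair $(a,Ha+e)$ with $a$ sparse. Each coordinate of $Ha+e$ is a sparse LPN sample whose secret is a row of $H$, so the pair is pseudorandom.

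We represent $a$ by $n$ random blocks of bits, arranged so that the blocks with the largest sums occupy the support of $a$. Noise destroys the exact ranking. However, the top blocks remain unusually high, so the decoder obtains a list of $d=o(1/\mu)$ positions that contains the support.

We represent each bit of $Ha+e$ as the majority of a block. The decoder keeps only the rare blocks with a very large margin, and these are almost never wrong. It now has $O(d)$ equations in $d$ unknowns, probably all free of noise, and it solves them by Gaussian elimination.

The attacker faces a system with the same noise rate, but its unknown is a row of $H$, which has dimension $n\gg1/\mu$. The gap between $d$ and $n$ is what makes the construction possible.

**Public-key codes.** Let $n$ be a power of two and let $R=\mathbb Z[X]/(X^n+1)$.

**Assumption 1.4 ($\mathsf{RLWE}(\beta)$, cf. [LPR10]).** Let $q$ be the product of the $\lceil n^\beta\rceil$ smallest primes congruent to $1$ modulo $2n$. There is an efficiently samplable distribution $\chi$ on elements of $R$ with coefficients in $[-n,n]$ for which the following holds. For uniform $a_1,a_2\in R/qR$ and $s,e_1,e_2\sim\chi$, the tuple $(a_i,a_is+e_i)_{i=1,2}$ is subexponentially indistinguishable from uniform.

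One may take $\chi$ to be a truncated discrete Gaussian of width $\sqrt n$. Here $\log q=\Theta(n^\beta\log n)$, and the best known attacks take time $2^{\tilde\Omega(n^{1-\beta})}$.

**Theorem 1.5 (see Theorem 3.1).** For every $\beta\in(1/2,1)$ there is $\eta>0$ such that $\mathsf{RLWE}(\beta)$ implies public-key, $\eta$-robust, subexponentially secure PRCs. The decoder uses polynomial-size advice that depends only on $n$.

The codeword lists the residues of an ordinary Ring-LWE ciphertext modulo the prime ideals dividing $q$. Decryption acts on each residue separately and yields the residues of a small ring element. These form a codeword of a number field code [Len86, Gur03]. We turn bit flips into erasures and show that this code can be decoded from random erasures after preprocessing.

**Earlier techniques.** The following ingredients come from earlier work.

- Majority blocks, the secret permutation and pad, and the method for raising the rate appear in [CG24].
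- Solving for a sparse vector by elimination on a small superset of its support is the basic step in [CSZ25], where the superset is guessed.
- Decoding a low-rate algebraic code from the inverse-polynomial fraction of $O(\log n)$-bit symbols that survive noise is used in [BHJK25, CGG+25].
- Top-scoring candidates are used to extract common randomness in [BM11].
- Our erasure decoder follows the strategy of the Ideal-SVP algorithms of [CDPR16, CDW17, PHS19], which multiply known ring elements to obtain a short one. Those algorithms rely on number-theoretic conjectures or heuristics. Our analysis, which covers only the ideals we need, is unconditional.

### 1.2 Discussion

**The assumptions.** We do not obtain PRCs from plain LPN or LWE. The reduction from dense to sparse LPN in [JLS24] starts from dimension $k$, so it gives nothing in our regime $k\mu<1$. Our Ring-LWE modulus is too large for the worst-case reduction from Ideal-SVP to be useful, and we assume hardness directly.

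**Stronger channels.** The codes of [CGG+25] also handle edits and channels that know the key, and ours do not. We also do not address the adaptive channels of [AAC+25]. Obtaining these guarantees with subexponential security from standard assumptions remains open.

**Efficiency.** Our block lengths are large polynomials. We do not know how to compute the advice in Theorem 1.5 efficiently. It contains no secret, and only robustness depends on it.

## 2 Pseudorandom Codes from Sparse LPN

This section proves the following form of Theorem 1.3.

**Theorem 2.1.** Let $\gamma,\delta\in(0,1)$ and $\eta\in(0,1/2)$ satisfy
$$(1-2\eta)\sqrt{1-\gamma}>\sqrt\gamma+\sqrt{1-\delta}.\tag{1}$$
For every $\varepsilon>0$, $\mathsf{SLPN}(\gamma,\delta)$ implies an $\eta$-robust, subexponentially secure PRC of rate at least $1-h(\eta)-\varepsilon$.

If $\delta>4\eta(1-\eta)$, then (1) holds for all small $\gamma$.

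We take $n$ large, write $\log$ for $\log_2$, and ignore exponentially small errors in sampling. The channel $\mathrm{BSC}_\eta$ flips each bit independently with probability $\eta$.

### 2.1 Preliminaries on Noisy Blocks

Let $T$ be the least odd integer above $\ln^2n$. A *block* is a vector $x\in\{\pm1\}^T$, and its *score* is $\mathrm{sc}(x)=\sum_jx_j$. Put
$$\tau(\alpha)=\sqrt{2\alpha T\ln n}.$$

**Fact 2.2.** The following hold uniformly for $\alpha$ in a compact subset of $(0,\infty)$.

1. For a uniform block $x$, we have $n^{-\alpha-o(1)}\le\Pr[\mathrm{sc}(x)\ge\tau(\alpha)]\le n^{-\alpha}$.
2. Fix a block $x$ and a constant $\eta>0$, and let $\eta'\le\eta$. Let $y=\mathrm{BSC}_{\eta'}(x)$ and $Z=\mathrm{sc}(y)-(1-2\eta')\,\mathrm{sc}(x)$. Then
$$\Pr[Z\le-\tau(\alpha)]\le n^{-\alpha},\qquad\Pr[|Z|\ge\tau(\alpha)]\le2n^{-\alpha/(5\eta)}.$$

*Proof.* Both bounds of the form $n^{-\alpha}$ are Hoeffding's inequality.

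For the lower bound, let $uT$ be the least attainable score that is at least $\tau(\alpha)$. By the standard estimate for binomial coefficients, this score has probability at least $(T+1)^{-1}\exp(-Tu^2/2-O(Tu^4))$. Here $Tu^2/2=\alpha\ln n+o(1)$ and $Tu^4=O(1)$.

Finally, $Z$ is a sum of independent centered variables bounded by $2$, with total variance at most $4\eta T$. Since $\tau(\alpha)=o(T)$, Bernstein's inequality bounds the last probability by $2\exp(-\tau(\alpha)^2/(10\eta T))$. ∎

If $x$ is uniform, then $(x,y)$ and $(y,x)$ have the same law. In that case part 2 also describes $x$ conditioned on $y$.

**Definition 2.3 (Block encodings).** For a $k$-subset $a\subseteq[Q]$, sample $\mathsf{Top}_Q(a)$ as follows. Draw $Q$ uniform blocks and rank them by score, breaking ties at random. Place the best $k$ in random order at the positions in $a$. Place the others in random order at the remaining positions.

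For a bit $b$, let $\mathsf{Sign}(b)$ be a uniform block, negated if necessary so that its score has sign $(-1)^b$.

If $b$ is uniform, then so is $\mathsf{Sign}(b)$. If $a$ is uniform, then $\mathsf{Top}_Q(a)$ arranges the ranked blocks by an independent uniform permutation, so it too is a uniform string.

**Lemma 2.4 (Reading a bit).** Let $\rho=1-2\eta>0$, let $\eta'\le\eta$, and let $y=\mathrm{BSC}_{\eta'}(\mathsf{Sign}(b))$. *Keep* $y$ if $|\mathrm{sc}(y)|\ge\tau(2/\rho^2)$, and in that case read a bit from the sign of its score. The joint law of the events "kept" and "kept and read wrongly" does not depend on $b$. Moreover,
$$\Pr[\text{kept}]\ge n^{-2/\rho^2-o(1)},\qquad\Pr[\text{wrong}\mid\text{kept}]\le n^{-2}.$$

*Proof.* Negating the block shows that the law does not depend on $b$, so we may take $b$ uniform. Then $y$ is uniform, and the first bound follows from Fact 2.2(1).

Condition on a kept $y$, say with positive score. The original score has conditional mean at least $\rho\,\tau(2/\rho^2)=\tau(2)$. By Fact 2.2(2), it is negative with probability at most $n^{-2}$. ∎

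### 2.2 From Weak Codes to Pseudorandom Codes

It is enough to handle random noise with constant success probability.

**Definition 2.5.** An *$\eta$-weak code* is a triple $(\mathsf{Gen},\mathsf{Enc},\mathsf{Dec})$, with messages of length $\lambda=n^{\Omega(1)}$, that is pseudorandom as in Definition 1.1 and satisfies:

- **(W1)** For every message $m$ and every $\eta'\le\eta$, we have $\mathsf{Dec}(\mathrm{BSC}_{\eta'}(\mathsf{Enc}(m)))=m$ with probability at least $2/3$.
- **(W2)** A uniform word decodes to $\bot$ with probability at least $2/3$.

Both probabilities include the choice of key.

We use two standard facts.

**Fact 2.6 ([For66]).** For $\eta<1/2$ and $\varepsilon>0$, there are efficiently encodable and decodable binary codes of every large length $N_1$ and rate at least $1-h(\eta)-\varepsilon$. For every message and every $\eta'\le\eta$, they fail on $\mathrm{BSC}_{\eta'}$ with probability $2^{-\Omega(N_1)}$.

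**Fact 2.7 ([Gol90, HILL99]).** Suppose two efficiently samplable distributions are statistically far apart and subexponentially indistinguishable. Then there are subexponentially secure pseudorandom generators of any polynomial stretch.

By counting, the hypothesis of Fact 2.7 holds under Assumption 1.2, using $n^2$ samples. It also holds under Assumption 1.4. The next lemma adapts the transformations of [CG24].

**Lemma 2.8.** Assume such generators exist. For every $\varepsilon>0$, an $\eta$-weak code yields an $\eta$-robust, subexponentially secure PRC of rate at least $1-h(\eta)-\varepsilon$. The transformation preserves the public-key property.

*Proof.* The key consists of $n$ independent weak keys, a uniform permutation $\pi$ of the $N$ coordinates, and a uniform pad $u\in\{0,1\}^N$.

To encode $m$, draw a seed $z\in\{0,1\}^\lambda$. The *header* consists of one encoding of $z$ under each weak key; call its length $N_0$. The *body* is $\mathrm{PRG}(z)\oplus C(m)$, where $C$ is the code of Fact 2.6 with gap $\varepsilon/2$ and length $N_1=\lceil2N_0/\varepsilon\rceil$. Let $c$ be the header followed by the body, and output $x=\pi(c)\oplus u$. The rate is as claimed.

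The decoder removes $u$ and $\pi$ and runs the $n$ weak decoders. If more than half return the same seed, it uses that seed to unmask and decode the body. Otherwise it outputs $\bot$.

*Pseudorandomness.* Replace the headers by uniform strings, one key at a time. The seeds are then used only in the generator, so its outputs can be replaced by uniform strings, one query at a time. This argument works even if $\pi$ and $u$ are public. The losses are polynomial in $n$ and the number of queries, and they are absorbed by decreasing the security exponent.

*Soundness.* After the pad is removed, any fixed word is uniform. Apply (W2) and a Chernoff bound.

*Robustness.* If $c$ passes through $\mathrm{BSC}_{\eta'}$ with $\eta'\le\eta$, then decoding fails with probability $2^{-\Omega(n)}$, by (W1), a Chernoff bound and Fact 2.6.

Now consider a general channel. Because of the pad, $x$ is independent of $\pi$, $c$ and the weak keys. So is the error $\mathcal E(x)\oplus x$. Conditioned on its weight $w\le\eta N$, the error seen on $c$ is therefore a uniform vector of weight $w$, independent of $c$ and the weak keys.

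This is the noise of $\mathrm{BSC}_{w/N}$ conditioned on having weight $w$, an event of probability at least $1/(N+1)$. The failure probability is thus at most $(N+1)2^{-\Omega(n)}$. ∎

### 2.3 Proof of Theorem 2.1

Let $\rho=1-2\eta$. By (1), we can choose $\gamma'\in(\gamma,1)$ such that
$$\sqrt\alpha:=\rho\sqrt{1-\gamma'}-\sqrt{\gamma'}>\sqrt{1-\delta}.$$
Then $\gamma<1-\alpha<\delta$. Fix $\zeta\in(1-\alpha,\delta)$ and set
$$d=\lceil n^\zeta\rceil,\qquad\lambda=\lfloor n^\gamma\rfloor\le d,\qquad J=\lceil n^{2/\rho^2+2}\rceil,\qquad\mu=n^{-\delta}.$$
The construction works for any sparsity $1\le k\le n^\gamma$. We identify a vector of weight $k$ with its support.

**Definition 2.9 (The weak code).**

- **Key.** Sample uniform matrices $H\in\mathbb F_2^{J\times n}$ and $G\in\mathbb F_2^{J\times\lambda}$.
- **Encoding of $m\in\mathbb F_2^\lambda$.** Sample a uniform $a\in\mathbb F_2^n$ of weight $k$ and $e\sim\mathrm{Ber}(\mu)^J$. Put $b=Ha+Gm+e$, and output
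$$\big(\mathsf{Top}_n(a),\ \mathsf{Sign}(b_1),\dots,\mathsf{Sign}(b_J)\big).$$
- **Decoding.**
  1. Let $L\subseteq[n]$ be the set of positions in the first part whose blocks have score at least $\tau(\alpha)$. If $|L|>d$, output $\bot$.
  2. Read the other $J$ blocks as in Lemma 2.4. If fewer than $3d$ are kept, output $\bot$. Otherwise, let $W$ be the first $3d$ kept indices and let $\hat b\in\mathbb F_2^W$ be their readings.
  3. Solve $H[W,L]\,z+G[W]\,m'=\hat b$ for $(z,m')$, where brackets denote submatrices. Output $m'$ if there is exactly one solution, and $\bot$ otherwise.

We first reduce pseudorandomness to sparse LPN.

**Lemma 2.10.** Suppose a circuit of size $t$ distinguishes the encoding oracle from the uniform oracle with advantage $\epsilon$. Then a circuit of size $t\cdot\mathrm{poly}(n)$ solves sparse LPN with sparsity $k$ and noise $\mu$ with advantage $\epsilon/J$, using one sample per query.

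*Proof.* In hybrid $j$, the bits $b_1,\dots,b_j$ of each answer are fresh uniform bits, and the rest are computed honestly. Hybrid $0$ is the encoding oracle. In hybrid $J$, the vectors $a$ and $b$ are independent and uniform on their domains, so each answer is a fresh uniform string.

To interpolate between hybrids $j-1$ and $j$, sample $G$ and rows $j+1,\dots,J$ of $H$. On a query $m$, request a sample $(a,b^*)$ and set $b_j=b^*+(Gm)_j$. Choose the earlier bits uniformly, and compute the later bits from the known rows with fresh noise.

Sparse LPN samples give hybrid $j-1$, with the secret as row $j$ of $H$. Uniform labels give hybrid $j$. For some $j$, the advantage is at least $\epsilon/J$. ∎

The decoding guarantees need no assumption.

**Lemma 2.11.** Conditions (W1) and (W2) hold, each with probability $1-o(1)$.

*Proof.* For (W1), we show that each of the following four events has probability $1-o(1)$.

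*The list contains $a$.* Before noise, the first $n$ blocks are uniform. The number of them with score at least $\tau(1-\gamma')$ is binomial with mean at least $n^{\gamma'-o(1)}$. It therefore exceeds $k$ with probability $1-o(1)$.

In that case, every block in $a$ has score at least $\tau(1-\gamma')$. We have $\tau(\alpha)=\rho\,\tau(1-\gamma')-\tau(\gamma')$. By Fact 2.2(2), noise pushes such a block below $\tau(\alpha)$ with probability at most $n^{-\gamma'}$. The union bound gives $kn^{-\gamma'}=o(1)$.

*The list is short.* The first $n$ blocks are still uniform after noise, so $\mathbb E|L|\le n^{1-\alpha}=o(d)$. Apply Markov's inequality.

*There are enough equations, and they are exact.* By Lemma 2.4, the pattern of kept and wrongly read blocks is independent of $(H,G,a,e,L)$, and it is independent across blocks. The number of kept blocks is binomial with mean at least $n^{2-o(1)}$, so it exceeds $3d$ with probability $1-o(1)$. The probability that some $j\in W$ is read wrongly or has $e_j=1$ is at most $3d(n^{-2}+\mu)$. This is $o(1)$ because $\zeta<\delta$.

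*There is at most one solution.* The pair $(L,W)$ is independent of $(H,G)$. So the coefficient matrix in step 3 is uniform, with $3d$ rows and at most $2d$ columns. It has full column rank except with probability $2^{-d}$.

When all four events occur, the restriction of $a$ to $L$, together with $m$, is the unique solution. This proves (W1).

For (W2), note that the signs of the scores in a uniform word are independent of their absolute values. Given the key, $L$ and $W$, the vector $\hat b$ is therefore uniform. It lies in the column span with probability at most $2^{-d}$. ∎

Take $k=\lfloor n^\gamma\rfloor$. Under $\mathsf{SLPN}(\gamma,\delta)$, Lemmas 2.10 and 2.11 give an $\eta$-weak code. Lemma 2.8 completes the proof of Theorem 2.1. ∎

**Remark 2.12 (Smaller sparsity).** Lemma 2.10 loses only polynomial factors for every $k\le n^\gamma$. So does the header-only version of Lemma 2.8, which encodes $\lambda$ bits and uses no generator. With polylogarithmic $k$, for example, the resulting code inherits whatever security sparse LPN has at that sparsity.

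## 3 Public-Key Pseudorandom Codes from Ring-LWE

This section proves the following form of Theorem 1.5.

**Theorem 3.1.** Let $\beta\in(1/2,1)$, let $0<\kappa<\beta-1/2$, and put $\eta=10^{-7}\kappa^2$. For every $\varepsilon>0$, $\mathsf{RLWE}(\beta)$ implies a public-key, $\eta$-robust, subexponentially secure PRC of rate at least $1-h(\eta)-\varepsilon$. Key generation and encoding are uniform algorithms. The decoder uses $\mathrm{poly}(n)$ bits of advice depending only on $n$.

The ring $R$ is the ring of integers of $K=\mathbb Q[X]/(X^n+1)$. We let $\sigma$ range over the $n$ complex embeddings of $K$. Every coefficient of an element $z\in K$ has absolute value at most $\max_\sigma|\sigma(z)|$.

Every prime $\ell$ dividing $q$ satisfies $2n<\ell\le n^{11}$. To see this, note that the $n$ classes $1+2nj$ modulo $2n^2$, for $0\le j<n$, are coprime to the modulus. By Linnik's theorem with exponent $5.2$ [Xyl11], each contains a prime of size $O(n^{10.4})$.

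Each such $\ell$ splits into $n$ prime ideals of norm $\ell$. Let $\mathcal P$ be the set of all these ideals, and let $M=|\mathcal P|=n\lceil n^\beta\rceil$. Then
$$R/qR\cong\prod_{\mathfrak p\in\mathcal P}R/\mathfrak p,$$
and this isomorphism is efficiently computable in both directions. For $A\subseteq\mathcal P$, write $I_A=\prod_{\mathfrak p\in A}\mathfrak p$. For a fractional ideal $I$, write $\|I\|=\mathrm N(I)^{1/n}$, where $\mathrm N$ is the norm.

### 3.1 Efficient Erasure Decoding

The following proposition is unconditional.

**Proposition 3.2.** There is a randomized polynomial-time algorithm, with polynomial-size advice depending only on $n$, that has the following property. Let $S$ contain each $\mathfrak p\in\mathcal P$ independently with probability at least $n^{-\kappa}$. With probability at least $0.8$, the algorithm on input $S$ outputs a nonzero $w\in K$ such that
$$wI_S\subseteq R\qquad\text{and}\qquad|\sigma(w)|\le e^{-\sqrt n}\ \text{ for all }\sigma.$$

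Such a $w$ recovers any $f\in R$ with coefficients in $[-n^4,n^4]$ from its residues on $S$. Compute some $f'\in R$ with those residues. Then $wf'-wf\in R$, and the coefficients of $wf$ have absolute value at most $n^5e^{-\sqrt n}<1/2$. Subtracting the nearest integer from each coefficient of $wf'$ therefore gives $wf$, and hence $f$.

We need three standard facts.

**Fact 3.3.** Every nonzero fractional ideal $I$ contains some $z\ne0$ with $|\sigma(z)|\le n\|I\|$ for all $\sigma$.

This is Minkowski's theorem for a cube, applied to the coefficient lattice of $I$, which has determinant $\mathrm N(I)$.

**Fact 3.4.** The number of nonzero ideals of $R$ of norm at most $Y$ is at most $Y^2\zeta_K(2)\le Y^2\zeta(2)^n\le2^nY^2$.

A nonempty family $\mathcal F$ of sets is *$\theta$-spread* if every set $U$ is contained in at most $\theta^{-|U|}|\mathcal F|$ members.

**Fact 3.5 (Spread lemma [ALWZ21, FKNP21]).** There is a constant $C\ge1$ with the following property. Let $\mathcal F$ be a $\theta$-spread family of sets of size at most $t$, where $t\ge2$, and let $C\log t/\theta\le p\le1$. A random set that contains each element independently with probability $p$ contains a member of $\mathcal F$ with probability at least $0.9$.

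**Short relations.** For $g\in K^\times$, define $y_\sigma(g)=\ln|\sigma(g)|-\ln\|(g)\|$. This quantity is additive under multiplication of elements.

A *relation on* $U\subseteq\mathcal P$ is an element $g$ such that $(g)=\prod_{\mathfrak p\in U}\mathfrak p^{x_\mathfrak p}$ for a nonzero $x\in\{-1,0,1\}^U$, and $|y_\sigma(g)|\le1$ for all $\sigma$. A relation lies in $q^{-1}R$ and satisfies $|\sigma(g)|\le3q$, so it has polynomial bit length.

**Lemma 3.6.** Every $U\subseteq\mathcal P$ with $|U|\ge5n\log n$ has a relation.

*Proof.* For each $A\subseteq U$, choose $z_A\in I_A$ by Fact 3.3. Write $(z_A)=I_AJ_A$. Then $J_A$ is an integral ideal of norm at most $n^n$. The numbers
$$c_{A,\sigma}=\ln(n\|I_A\|)-\ln|\sigma(z_A)|$$
are nonnegative, and their sum over $\sigma$ is $n\ln n-\ln\mathrm N(J_A)\le n\ln n$.

Label $A$ by the ideal $J_A$ and the vector $(\lfloor c_{A,\sigma}\rfloor)_\sigma$. There are at most $2^nn^{2n}$ choices of ideal, by Fact 3.4, and at most $2^{n\ln n+n}$ choices of vector. The number of labels is thus less than $2^{5n\log n}$, so two distinct sets $A,A'$ share a label.

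Let $g=z_A/z_{A'}$. Then $(g)=I_AI_{A'}^{-1}$ and $y_\sigma(g)=c_{A',\sigma}-c_{A,\sigma}\in(-1,1)$. ∎

Fix a maximal set $B\subseteq\mathcal P$ that has no relation, so $|B|<5n\log n$. Put $V=\mathcal P\setminus B$. For each $\mathfrak p\in V$, the set $B\cup\{\mathfrak p\}$ has a relation $g_\mathfrak p$, which must involve $\mathfrak p$. Inverting it if necessary, we have
$$(g_\mathfrak p)=\mathfrak p^{-1}\prod_{\mathfrak b\in B}\mathfrak b^{x_{\mathfrak p,\mathfrak b}}.$$

Let $D=|B|+n+1$. Define $v_\mathfrak p\in[-1,1]^D$ to have the following coordinates:

- the exponents $x_{\mathfrak p,\mathfrak b}$, for $\mathfrak b\in B$;
- the numbers $y_\sigma(g_\mathfrak p)$, each rounded to the nearest multiple of $1/M$;
- the constant $1$.

For $A\subseteq V$, write $v(A)=\sum_{\mathfrak p\in A}v_\mathfrak p$ and $g_A=\prod_{\mathfrak p\in A}g_\mathfrak p$.

**A common target.** We next find one large sum that can be formed inside most sets $S$.

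**Lemma 3.7.** There is a set $A_0\subseteq V$ with $|A_0|=\Omega(n^{1+\beta-\kappa}/\log n)$ such that, with probability at least $0.9$, some $A\subseteq S\cap V$ satisfies $v(A)=v(A_0)$.

*Proof.* By monotonicity, we may assume that every inclusion probability equals $p=n^{-\kappa}$. Put
$$t=\Big\lfloor\frac{p|V|}{2C\log M}\Big\rfloor=\Theta\Big(\frac{n^{1+\beta-\kappa}}{\log n}\Big),\qquad\theta=\frac{|V|}{2t}.$$
The sum $v(A)$ takes at most $(3M^2)^D$ values. Hence some family $\mathcal F$ of at least $\binom{|V|}{t}(3M^2)^{-D}$ subsets of size $t$ has a common sum.

Let $\mathcal F_U$ consist of the members of $\mathcal F$ that contain $U$. Choose $U$ to maximize $\theta^{|U|}|\mathcal F_U|$. Comparing with the empty set gives
$$|\mathcal F|\le\theta^{|U|}|\mathcal F_U|\le\theta^{|U|}\Big(\frac t{|V|}\Big)^{|U|}\binom{|V|}t=2^{-|U|}\binom{|V|}t.$$
So $|U|\le D\log(3M^2)=O(n\log^2n)$, which is at most $t/2$.

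By maximality, the family $\{A\setminus U:A\in\mathcal F_U\}$ is $\theta$-spread. Its members have a common sum and sizes between $t/2$ and $t$. Also $p\ge C\log t/\theta$. Apply Fact 3.5, and let $A_0$ be any member. ∎

*Proof of Proposition 3.2.* Let $\Lambda=\lceil\sqrt D\log n\rceil$. Choose $z_0\in I_{A_0}^{-1}I_B^{\Lambda}$ by Fact 3.3. The advice consists of $B$, $A_0$, $z_0$, and all the $g_\mathfrak p$ and $v_\mathfrak p$. It has polynomial size. The algorithm has three steps.

1. Use linear programming to find a vertex $\xi$ of the polytope
$$\Big\{\xi\in[0,1]^{S\cap V}:\ \sum_\mathfrak p\xi_\mathfrak pv_\mathfrak p=v(A_0)\Big\}.$$
2. Form a set $A$ by including each $\mathfrak p$ independently with probability $\xi_\mathfrak p$.
3. Output $w=z_0\,g_A/g_{A_0}$.

By Lemma 3.7, the polytope is nonempty with probability at least $0.9$. A vertex has at most $D$ fractional coordinates. By Hoeffding's inequality, each coordinate of $v(A)-v(A_0)$ exceeds $\Lambda$ in absolute value with probability at most $2e^{-2\Lambda^2/D}$. With probability $1-o(1)$, no coordinate does, and we assume this from now on.

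The element $w$ is nonzero and lies in
$$I':=I_A^{-1}\prod_{\mathfrak b\in B}\mathfrak b^{\,\Lambda+v(A)_\mathfrak b-v(A_0)_\mathfrak b}.$$
The exponents of the $\mathfrak b$ lie in $[0,2\Lambda]$. Therefore $wI_S\subseteq wI_A\subseteq R$.

The rounding in the definition of $v_\mathfrak p$ contributes a total error of at most $1$, so $|y_\sigma(g_A/g_{A_0})|\le\Lambda+1$. Together with the bound on $z_0$, this gives
$$\ln|\sigma(w)|\le\ln n+\ln\|I'\|+\Lambda+1.$$
The last coordinate of $v$ gives $|A|\ge|A_0|-\Lambda$. Every prime in $\mathcal P$ has norm between $2n$ and $n^{11}$, so
$$\ln\|I'\|\le\frac{-|A|+22\Lambda|B|\ln n}{n}.$$
Combining these bounds,
$$\ln|\sigma(w)|\le-\Omega\big(n^{\beta-\kappa}/\log n\big)+O\big(\sqrt n\log^4n\big).$$
This is at most $-\sqrt n$, because $\beta-\kappa>1/2$. ∎

### 3.2 Turning Bit Flips into Erasures

We now extend Lemma 2.4 to alphabets of polynomial size.

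**Lemma 3.8 (Reading a symbol).** Let $Q=n^\alpha$ be an integer with $2\le\alpha\le22$, and let $\eta'\le\eta=10^{-7}\kappa^2$. Let $y=\mathrm{BSC}_{\eta'}(\mathsf{Top}_Q(\{i\}))$.

*Keep* $y$ if one block has score at least $\tau(\alpha+\kappa/2)$ and all the others have score below $\tau(\alpha+\kappa/4)$. In that case, read the position of the high block. The joint law of "kept" and "kept and read wrongly" does not depend on $i$. Moreover,
$$\Pr[\text{kept}]\ge n^{-\kappa},\qquad\Pr[\text{wrong}\mid\text{kept}]\le n^{-3}.$$

*Proof.* Permuting the blocks shows that the law does not depend on $i$. So take $i$ uniform, which makes both the sent word and $y$ uniform. By Fact 2.2(1),
$$\Pr[\text{kept}]\ge Q\cdot n^{-\alpha-\kappa/2-o(1)}\cdot\big(1-Qn^{-\alpha-\kappa/4}\big)\ge n^{-\kappa}.$$

Condition on a kept $y$. Its high block leads every other block by at least $(\kappa/40)\tau(1)$. Since $1-2\eta'\ge1/2$, the conditional means of the original scores have a lead of at least $(\kappa/80)\tau(1)$.

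The reading is therefore correct unless some original score deviates from its conditional mean by at least $(\kappa/160)\tau(1)=\tau(\kappa^2/25600)$. By Fact 2.2(2), this has probability at most
$$2Q\,n^{-\kappa^2/(128000\eta)}\le2n^{22-78}\le n^{-3}.\qquad∎$$

### 3.3 Finishing the Proof

We combine these tools with the encryption scheme of [LPR10].

**Definition 3.9 (The public-key weak code).** Let $\Delta=10n^3$. View a message $m\in\{0,1\}^n$ as an element of $R$.

- **Keys.** Sample a uniform $a\in R/qR$ and $s,e\sim\chi$. The public key is $(a,b)$ with $b=as+e$, and the secret key is $s$.
- **Encoding.** Sample $r,e_1,e_2\sim\chi$, and compute $c_1=ar+e_1$ and $c_2=br+e_2+\Delta m$. For each $\mathfrak p\in\mathcal P$, view $(c_1\bmod\mathfrak p,\ c_2\bmod\mathfrak p)$ as a symbol in $[\mathrm N(\mathfrak p)^2]$, and output its $\mathsf{Top}$ encoding.
- **Decoding.**
  1. Read the symbols as in Lemma 3.8, and let $S$ be the set of kept primes. If $|S|<n^{5/4}$, output $\bot$.
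  2. For each $\mathfrak p\in S$, compute $c_2-c_1s\bmod\mathfrak p$ from the reading.
  3. Run the erasure decoder of Section 3.1. Output $\bot$ unless it returns an element $f\in R$ that has coefficients in $[-n^4,n^4]$ and matches all these residues.
  4. Round the coefficients of $f/\Delta$. Output the result if it is a bit string, and $\bot$ otherwise.

*Proof of Theorem 3.1.* We check that this is an $\eta$-weak code.

*Pseudorandomness.* By $\mathsf{RLWE}(\beta)$, we may replace the public key by a uniform pair. For a uniform public key, $(c_1,c_2-\Delta m)$ consists of two Ring-LWE samples with the fresh secret $r$. We may therefore replace the ciphertexts by uniform pairs, one query at a time, and then restore the real public key. A uniform ciphertext has independent uniform symbols, so its encoding is a uniform string.

*Condition (W1).* Modulo $q$, we have
$$c_2-c_1s=f:=\Delta m+(er+e_2-e_1s).$$
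The term in parentheses has coefficients of absolute value at most $3n^3<\Delta/2$. So $f$ has coefficients in $[-n^4,n^4]$, and rounding $f/\Delta$ gives $m$.

By Lemma 3.8, $S$ contains each prime independently with probability at least $n^{-\kappa}$. Its expected size is at least $n^{3/2}$, so step 1 passes with probability $1-o(1)$. Some kept symbol is wrong with probability at most $Mn^{-3}=o(1)$. By Proposition 3.2, decoding succeeds with probability at least $0.8-o(1)$.

*Condition (W2).* On a uniform word, condition on the key and on $S$. By symmetry, the kept symbols are independent and uniform, and hence so are the residues in step 2. When $|S|\ge n^{5/4}$, they match some admissible $f$ with probability at most
$$(2n^4+1)^n\,2^{-n^{5/4}}=o(1).$$

The code is therefore a public-key $\eta$-weak code, and Lemma 2.8 completes the proof. ∎
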